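\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\oo}{\Omega}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dH}{\,d\mathcal H^{d-1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Sharp stability for nonlinear twisted eigenvalues]{A sharp quantitative isoperimetric inequality for twisted eigenvalues of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the \emph{twisted} eigenvalue $\lambda_1^g(\oo)$ obtained by minimizing the Rayleigh quotient of the $p$-Laplacian under the constraint $\int_\oo g|u|^{r-1}u\,dx=0$, where $1<p<\infty$, $0<r<p$ and $0<\alpha\le g\le1$. For $p=2$ and $r=1$, Salato and Zucco showed that, at fixed measure, $\lambda_1^g(\oo)$ is minimal only for one pair of disjoint balls with a bang-bang function $g$. We prove this for all such $p$ and $r$, without Bessel functions, and we find the exact order $\alpha^{d/(d+r)}$ of the ratio between the measures of the two balls.

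We then put the inequality in \emph{sharp quantitative form}: the deficit controls the distance of both $\oo$ and $g$ from the optimal configurations, with optimal rates. This is new already for the Laplacian. It contains the sharp stability of the Freitas--Henrot inequality, and it extends to every $p$ the sharp stability of the Hong--Krahn--Szego inequality, recently proved for $p=2$ by Zhou and Zou.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{orthogonality constraint} can change the optimal shape of an eigenvalue problem. If the competitors in a Rayleigh quotient have to be orthogonal to a positive function, then they change sign, and one expects two balls to do better than one. The second Dirichlet eigenvalue is the oldest example. Another is the \emph{twisted} eigenvalue of Barbosa and B\'erard \cite{bb}, which comes from the stability of constant mean curvature surfaces. Salato and Zucco \cite{sz} recently treated all the constraints given by a function lying between two positive constants, and identified the optimal set together with the optimal constraint. We strengthen their theorem in two directions: we remove the linearity of the problem, and we add optimal remainder terms.

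Throughout the paper we fix
\[
d\ge2,\qquad 1<p<\infty,\qquad 0<r<p .
\]
Let $\mathcal O$ be the class of non-empty open subsets of $\R^d$ of finite measure and, for $0<\alpha\le1$, let
\[
L^\infty_\alpha:=\{g\in L^\infty(\R^d):\ \alpha\le g\le1\text{ a.e.}\}.
\]
For $\oo\in\mathcal O$ and $g\in L^\infty_\alpha$ we set
\begin{equation}\label{lambda}
\lambda_1^g(\oo):=\min\bigg\{\frac{\int_\oo|\nabla u|^p\,dx}{\int_\oo|u|^p\,dx}:\ u\in W^{1,p}_0(\oo)\setminus\{0\},\ \int_\oo g|u|^{r-1}u\,dx=0\bigg\}.
\end{equation}
Minimizers exist because $W_0^{1,p}(\oo)$ embeds compactly in $L^p(\oo)$, and we call them \emph{twisted eigenfunctions}. The product $|\oo|^{p/d}\lambda_1^g(\oo)$ does not change when $\oo$ and $g$ are dilated together. For $r=1$ the constraint is the usual orthogonality to $g$. For $r=p-1$ and $g\equiv1$ it is the constraint considered in \cite{chp}.

Denote by $\lambda_1(\oo)$ the first Dirichlet eigenvalue of the $p$-Laplacian, and put $\Lambda:=|B|^{p/d}\lambda_1(B)$, with $B$ any ball. The second Dirichlet eigenvalue is
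\[
\lambda_2(\oo)=\inf_f\max_{u\in f(\mathbb S^1)}\int_\oo|\nabla u|^p\,dx,
\]
where $f$ runs over the odd continuous maps from $\mathbb S^1$ to $\{u\in W^{1,p}_0(\oo):\|u\|_p=1\}$. Each of these loops meets the constraint in \eqref{lambda}, so that
\begin{equation}\label{interlace}
\lambda_1(\oo)\le\lambda_1^g(\oo)\le\lambda_2(\oo).
\end{equation}
The following inequalities are known.
\begin{itemize}
\item The \emph{Faber--Krahn inequality} $|\oo|^{p/d}\lambda_1(\oo)\ge\Lambda$, with equality for balls.
\item The \emph{Hong--Krahn--Szego inequality} $|\oo|^{p/d}\lambda_2(\oo)\ge2^{p/d}\Lambda$, with equality for two disjoint equal balls (see \cite{bf} for $p\neq2$).
\item The \emph{Freitas--Henrot inequality} \cite{fh}: if $p=2$, $r=1$ and $g\equiv1$, then $|\oo|^{2/d}\lambda_1^g(\oo)\ge2^{2/d}\Lambda$, with the same optimal sets.
\item The \emph{Salato--Zucco inequality} \cite[Theorem 1.1]{sz}: if $p=2$ and $r=1$, the minimum of $|\oo|^{2/d}\lambda_1^g(\oo)$ over bounded open sets $\oo$ and $g\in L^\infty_\alpha$ is attained only by two disjoint balls $B_+,B_-$ with a certain ratio $|B_-|/|B_+|=m(\alpha)\in[\alpha^{d/(d-1)},1]$, and by the \emph{bang-bang function}
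\[
\chi_\alpha:=\alpha\chi_{B_+}+\chi_{\R^d\setminus B_+}.
\]
\end{itemize}

Nonlinear problems with $g\equiv1$ were studied by Croce, Henrot and Pisante \cite{chp} and by Nazarov \cite{n}, who allow any subcritical $L^q$ norm in the denominator. Symmetrization shows that the optimal set is a pair of balls, and the difficulty is to determine their ratio: by \cite{n}, the balls are equal if $q=r$ and different if $q$ is large. For $\alpha<1$, the uniqueness of the ratio is obtained in \cite{sz} from explicit formulas involving Bessel functions, which are not available for the $p$-Laplacian. Our first result settles the nonlinear problem \eqref{lambda} for every $\alpha$.

\begin{thm}[Isoperimetric inequality for nonlinear twisted eigenvalues]\label{t.main}
For each $0<\alpha\le1$ there is exactly one number $m(\alpha)\in(0,1]$ with the following property. If $B_+,B_-$ are disjoint balls with $|B_-|/|B_+|=m(\alpha)$, then
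\begin{equation}\label{isoperimetric}
|\oo|^{\frac pd}\lambda_1^g(\oo)\ge|B_+\cup B_-|^{\frac pd}\lambda_1^{\chi_\alpha}(B_+\cup B_-)=:\lambda(\alpha)
\end{equation}
for all $\oo\in\mathcal O$ and $g\in L^\infty_\alpha$. There is equality precisely when $\oo$ is such a pair of balls, up to a set of zero $p$-capacity, and $g=\chi_\alpha$ a.e.\ in $\oo$.

Moreover, with $c_*:=(2+\frac{2d}r-\frac{2d}p)^{\frac{rd}{p(d+r)}}$ and a constant $C=C(d,p,r)$,
\begin{equation}\label{bounds}
\alpha^{\frac d{d+r}}\le m(\alpha)\le c_*\alpha^{\frac d{d+r}},\qquad
\big(1+\alpha^{\frac d{d+r}}\big)^{\frac pd}\Lambda\le\lambda(\alpha)\le\big(1+C\alpha^{\frac d{d+r}}\big)^{\frac pd}\Lambda .
\end{equation}

Finally, every twisted eigenfunction $u$ of the optimal configuration $\oo=B_+\cup B_-$, $g=\chi_\alpha$ satisfies
\begin{equation}\label{optimality}
|\nabla u|^p=\frac{p\,\lambda_1^{\chi_\alpha}(\oo)}{(p-1)\,d\,|\oo|}\int_\oo|u|^p\,dx\qquad\text{on }\partial B_+\cup\partial B_- .
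\end{equation}
\end{thm}

For $p=2$ and $r=1$, the estimates \eqref{bounds} improve the exponent $d/(d-1)$ of \cite{sz} to the optimal one, $d/(d+1)$. The proof uses neither shape derivatives nor a nodal domain theorem. We treat the positive and the negative part of an eigenfunction separately, and we show that the least energy of one part is a \emph{convex} function of the measure of its support. The convexity is obtained by exchanging the cores of two radial minimizers. It also shows that the optimal sets move monotonically from one ball to two equal balls, as proved in the linear case in \cite{sz}.

\begin{cor}[From one ball to two equal balls]\label{c.monotone}
The functions $m$ and $\lambda$ are continuous and strictly increasing in $(0,1]$, with ranges $(0,1]$ and $(\Lambda,2^{p/d}\Lambda]$. In particular, for $g\equiv1$ the optimal set consists of two equal balls.
\end{cor}

Theorem~\ref{t.main} and Corollary~\ref{c.monotone} are proved in Section~\ref{sec.4}, after the analysis of one phase carried out in Sections~\ref{sec.2} and~\ref{sec.3}.

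We turn to the stability of \eqref{isoperimetric}. We say that two balls $B_+,B_-$ are \emph{adapted} to $\oo$ if $|B_+|+|B_-|=|\oo|$ and $|B_-|=m(\alpha)|B_+|$. The \emph{deficit} and the \emph{asymmetry} are
\begin{gather*}
\D_\alpha(\oo,g):=|\oo|^{\frac pd}\lambda_1^g(\oo)-\lambda(\alpha),\\
\A_\alpha(\oo):=\inf\bigg\{\frac{|\oo\sd(B_+\cup B_-)|}{|\oo|}:\ B_+,B_-\text{ disjoint and adapted to }\oo\bigg\}.
\end{gather*}
Thus $\A_1$ is the Fraenkel $2$-asymmetry of \cite{bp}. We also set $\Phi_d(0):=0$ and, for $t>0$,
\[
\Phi_2(t):=\frac{t^2}{\log(2+1/t)},\qquad\Phi_d(t):=t^{\frac{d+2}2}\quad\text{if }d\ge3 .
\]

The Faber--Krahn deficit controls the square of the Fraenkel asymmetry, by \cite{bdv} for $p=2$ and by \cite{fz} in general. Together with the arguments of Brasco and Pratelli \cite{bp} and of Brasco and Franzina \cite{bf}, this gives the remainder $\A_1^{d+1}$ in the Hong--Krahn--Szego inequality. For $p=2$, Zhou and Zou \cite{zz} have recently found the optimal remainder, which is $\Phi_d(\A_1)$. Lower bounds for $\lambda_2$ say nothing about the smaller quantity $\lambda_1^g$, and we know of no stability estimate for twisted eigenvalues, even in the setting of \cite{fh}. Our second result gives the optimal ones.

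\begin{thm}[Sharp stability of the set and of the constraint]\label{t.stability}
For each $0<\alpha\le1$ there is $C=C(d,p,r,\alpha)$ such that, for all $\oo\in\mathcal O$ and $g\in L^\infty_\alpha$,
\begin{equation}\label{stab.disjoint}
\Phi_d(\A_\alpha(\oo))\le C\,\D_\alpha(\oo,g).
\end{equation}
Moreover, there are a measurable partition $\oo=\oo_+\cup\oo_-$ and balls $B_+,B_-$ adapted to $\oo$, not necessarily disjoint, such that
\begin{align}
\bigg(\frac{|\oo_+\sd B_+|+|\oo_-\sd B_-|}{|\oo|}\bigg)^2&\le C\,\D_\alpha(\oo,g),\label{stab.balls}\\
\bigg(\frac1{|\oo|}\int_\oo|g-\alpha\chi_{\oo_+}-\chi_{\oo_-}|\,dx\bigg)^{r+1}&\le C\,\D_\alpha(\oo,g).\label{stab.g}
\end{align}

Finally, the three rates are optimal. There are pairs $(\oo_\epsilon,g_\epsilon)$ with $0<\A_\alpha(\oo_\epsilon)\to0$ along which the two sides of \eqref{stab.disjoint} are comparable. The exponent in \eqref{stab.balls} cannot be lowered and, if $\alpha<1$, neither can the one in \eqref{stab.g}.
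\end{thm}

Two ideas in the proof come from recent work. The first is to follow the level sets of a function by means of the strong isoperimetric inequality of Fusco and Julin \cite{fj}. This was done for the torsion function by Guerra, Machado and Ramos \cite{gmr}; see also \cite{gnr}. The second is to bound the overlap of the two comparison balls by a truncation and a capacity-type estimate, as in \cite{zz}. The modulus $\Phi_d$ and the logarithmic deformation which shows its optimality in the plane are also due to \cite{zz}.

Both \cite{gmr} and \cite{zz} pass from the first eigenvalue to the torsion function through the Kohler-Jobin inequality, and \cite{zz} then relies on the linear resolvent estimates of \cite{akn}. This route is closed to us even when $p=2$, because for $\alpha<1$ the two parts of an optimal twisted eigenfunction are not Dirichlet eigenfunctions. We replace it by Lemma~\ref{l.distance}, which turns any nonnegative function of almost minimal energy into an approximate distance function, and uses no equation for that function.

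The constant in Theorem~\ref{t.stability} is not explicit, and we do not track its dependence on $\alpha$. The cases $d=1$ and $r\ge p$ are not considered here.

We end with an application to the second eigenvalue, which for $p=2$ is the theorem of Zhou and Zou. It is proved in Section~\ref{sec.5}, together with Theorem~\ref{t.stability}.

\begin{cor}[Sharp Hong--Krahn--Szego inequality for the $p$-Laplacian]\label{c.HKS}
There is $c=c(d,p)>0$ such that
\[
|\oo|^{\frac pd}\lambda_2(\oo)-2^{\frac pd}\Lambda\ge c\,\Phi_d(\A_1(\oo))\qquad\text{for all }\oo\in\mathcal O .
\]
The order of $\Phi_d$ at the origin is optimal for all $p$ and $d$.
\end{cor}

\medskip
\paragraph{\textbf{Notation}}
$B_\rho(y)$ is the open ball of center $y$ and radius $\rho$, $B_\rho=B_\rho(0)$ and $\omega_d=|B_1|$. Integrals without a domain are over $\R^d$, and $\|v\|_r=(\int|v|^r\,dx)^{1/r}$ also for $r<1$. Functions in $W_0^{1,p}(\oo)$ are extended by zero, and $u^\pm=\max\{\pm u,0\}$. A radial function and its expression in terms of $\rho=|x|$ are denoted by the same letter. The Schwarz symmetrization of $v\ge0$ is $v^*$. For a set $E$ of finite perimeter, $P(E)$, $\partial^*E$ and $\nu$ are the perimeter, the reduced boundary and the outer normal; see \cite{m} for these notions and for the coarea formula. The letters $c$ and $C$ denote positive constants that may change from line to line.

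\section{Preliminary results on radial profiles}\label{sec.2}

By scaling, one can always assume that $\lambda_1^g(\oo)=1$. This leads to the energy
\[
\E(v):=\int|\nabla v|^p\,dx-\int|v|^p\,dx
\]
and, for $V>0$, to the one-phase problem
\begin{equation}\label{e}
e(V):=\inf\big\{\E(v):\ v\in W^{1,p}(\R^d),\ v\ge0,\ \|v\|_r=1,\ |\{v>0\}|\le V\big\}.
\end{equation}
For $p=2$ and $r=1$, and with no restriction on the support, this is the problem of the best constant in Nash's inequality, solved in \cite{cl}. The function $e$ is non-increasing, and by homogeneity
\begin{equation}\label{homogeneous}
\E(v)\ge e(V)\|v\|_r^p\qquad\text{whenever $v\ge0$ and $|\{v>0\}|\le V$}.
\end{equation}
A radial non-increasing minimizer of \eqref{e} will be called a \emph{profile for $V$}. We put
\[
a:=\frac pr+\frac pd-1,\qquad b:=\frac pr-1>0,\qquad V_0:=\Lambda^{d/p},
\]
so that $V_0$ is the measure of a ball with $\lambda_1=1$.

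\begin{lem}\label{l.profile}
\begin{itemize}
\item[(a)] Profiles exist for every $V>0$, and $e$ is bounded from below.
\item[(b)] $e(V)$ has the sign of $V_0-V$, and $e(V)\to+\infty$ as $V\to0^+$.
\item[(c)] Let $v$ be a profile for $V$, with $\{v>0\}=B_R$. Then $v\in C^2(0,R)$, $v'<0$, and
\begin{equation}\label{ode}
\big(\rho^{d-1}|v'|^{p-1}\big)'=\rho^{d-1}\big(v^{p-1}+e(V)v^{r-1}\big)\qquad\text{in }(0,R).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
The inequalities of H\"older, Sobolev and Young give $C_0=C_0(d,p,r)$ such that
\begin{equation}\label{coercive}
\int v^p\,dx\le\frac12\int|\nabla v|^p\,dx+C_0\qquad\text{if $v\ge0$ and }\|v\|_r=1 .
\end{equation}
Hence $e\ge-C_0$, and minimizing sequences are bounded in $W^{1,p}$. By the P\'olya--Szeg\H o inequality they can be taken radial and non-increasing, so (a) follows from Rellich's theorem.

If $V\le V_0$, the inequalities of Faber--Krahn and H\"older give
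\[
e(V)\ge\big((V_0/V)^{p/d}-1\big)V^{-b}.
\]
Testing with the first eigenfunction of a ball, we get $e(V_0)\le0$ and $e(V)<0$ for $V>V_0$. This proves (b).

A profile is continuous for $\rho>0$ and gives equality in \eqref{homogeneous}. Radial variations with compact support in $(0,R)$ show that $z:=\rho^{d-1}|v'|^{p-1}$ is of class $C^1$ and that \eqref{ode} holds. Note that $z'$ has the sign of the non-increasing function $v^{p-r}+e(V)$. Suppose that $z(\bar\rho)=0$ for some $\bar\rho\in(0,R)$. Since $z\ge0$, we have $z'(\bar\rho)=0$, hence $z'\le0$ and $z=0$ in $(\bar\rho,R)$. This contradicts $v(\bar\rho)>0=v(R)$. Therefore $z>0$, and (c) follows.
\end{proof}

As a first-order system for $(v,z)$, equation \eqref{ode} is locally Lipschitz where $\rho,v,z>0$. Its positive solutions with $v'<0$ are therefore determined by their Cauchy data at any $\rho>0$.

We shall also use dilations. If $v$ is a profile for $V$ and $s>0$, then $v_s(x):=s^{-1/r}v(s^{-1/d}x)$ satisfies $\|v_s\|_r=1$, $|\{v_s>0\}|=s|\{v>0\}|$ and
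\begin{equation}\label{dilation}
\E(v_s)=s^{-a}e(V)+(s^{-a}-s^{-b})\|v\|_p^p .
\end{equation}
Since $v_s$ is admissible for $e(V)$ when $s\le1$, differentiation at $s=1$ gives
\begin{equation}\label{virial}
a\,e(V)+\frac pd\|v\|_p^p\ge0,\qquad\text{with equality if }|\{v>0\}|<V .
\end{equation}

The next result says that a profile spreads out when it is given more room. The proof adapts to the constraint $\|v\|_r=1$ the classical cut-and-paste argument which prevents two minimizers from crossing twice.

\begin{prop}\label{p.exchange}
Let $v_1,v_2$ be profiles for $V_1<V_2$. Then $\|v_1\|_p\ge\|v_2\|_p$.
\end{prop}

\begin{proof}
Let $\{v_i>0\}=B_{R_i}$. If $R_2\le R_1$, then $v_2$ is admissible for $e(V_1)$, so $e(V_1)=e(V_2)$. In this case \eqref{virial} is an equality for $v_2$, and the claim follows from \eqref{virial} for $v_1$. We may thus assume $R_1<R_2$. Define
\[
M_i(\rho):=\int_{B_\rho}v_i^r\,dx\quad(\rho>0),\qquad H_i(\rho):=\frac{M_i(\rho)}{v_i(\rho)^r}\quad(0<\rho<R_1).
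\]

\smallskip
\emph{Step 1 (exchange of the cores).} We claim that $H_1\ne H_2$ at every point of $(0,R_1)$. Suppose that $H_1(\bar\rho)=H_2(\bar\rho)$, put $t:=v_1(\bar\rho)/v_2(\bar\rho)$, and consider
\[
w_1:=\begin{cases}tv_2&\text{in }B_{\bar\rho},\\ v_1&\text{elsewhere,}\end{cases}\qquad
w_2:=\begin{cases}v_1/t&\text{in }B_{\bar\rho},\\ v_2&\text{elsewhere.}\end{cases}
\]
These are radial non-increasing functions in $W^{1,p}(\R^d)$. Since $t^rM_2(\bar\rho)=M_1(\bar\rho)$, each $w_i$ is admissible for $e(V_i)$. Moreover
\[
\E(w_1)+t^p\E(w_2)=\E(v_1)+t^p\E(v_2),
\]
so $w_1$ is a profile for $V_1$. By Lemma~\ref{l.profile}, $w_1$ and $v_1$ solve the same equation in $(0,R_1)$. They agree in $(\bar\rho,R_1)$, hence everywhere, and $v_1=tv_2$ in $(0,\bar\rho)$.

Now $tv_2$ solves \eqref{ode} with the coefficient $t^{p-r}e(V_2)$, which must therefore equal $e(V_1)$. By uniqueness again, $v_1=tv_2$ in $(0,R_1)$. This is impossible, since $v_1(R_1)=0<v_2(R_1)$.

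\smallskip
\emph{Step 2 (majorization).} As $\rho\to R_1^-$, the function $H_1$ tends to $+\infty$ and $H_2$ stays bounded. Hence $H_1>H_2$ in $(0,R_1)$. Since $(\log M_i)'=d\omega_d\rho^{d-1}/H_i$, the ratio $M_1/M_2$ decreases in $(0,R_1]$, and its value at $R_1$ is $1/M_2(R_1)>1$. Thus $M_1\ge M_2$ in $(0,\infty)$. We conclude with the argument of Hardy, Littlewood and P\'olya. By the convexity of $t\mapsto t^{p/r}$,
\[
\int(v_1^p-v_2^p)\,dx\ge\frac pr\int v_2^{p-r}(v_1^r-v_2^r)\,dx=\frac pr\int_0^\infty\!\!\int_{\{v_2^{p-r}>t\}}(v_1^r-v_2^r)\,dx\,dt\ge0,
\]
because the superlevel sets of $v_2$ are balls centered at the origin.
\end{proof}

\begin{thm}[Convexity of the one-phase energy]\label{t.convex}
All profiles $v$ for $V$ have the same value $N(V):=\|v\|_p^p$, and $V^bN(V)$ is non-decreasing. The function $e$ is of class $C^1$, with
\begin{equation}\label{derivative}
-Ve'(V)=a\,e(V)+\frac pdN(V),
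\end{equation}
and $k(V):=-V^{a+1}e'(V)$ is nonnegative and non-increasing. In particular, $e$ is convex, $e'<0$ in $(0,V_0]$, and
\begin{equation}\label{tangent}
e(V)\ge e(W)+\frac{k(W)}a\big(V^{-a}-W^{-a}\big)\qquad\text{for all }V,W>0 .
\end{equation}
\end{thm}

\begin{proof}
Choose a profile for each $V$, and define $N(V)$ by means of this choice. Put $\hat e(V):=V^ae(V)$. Applying \eqref{dilation} with $s=V/W$ to the profile for $W$, we find
\begin{equation}\label{concave}
\hat e(V)\le\hat e(W)-W^bN(W)\big(V^{p/d}-W^{p/d}\big)\qquad\text{for all }V,W>0 .
\end{equation}
Exchanging $V$ and $W$ and adding, we see that $V^bN(V)$ is non-decreasing. On the other hand $N$ is non-increasing, by Proposition~\ref{p.exchange}. Hence $N$ is locally Lipschitz. By the same proposition, any profile $v$ for $V$ satisfies $N(V+\epsilon)\le\|v\|_p^p\le N(V-\epsilon)$ for $0<\epsilon<V$, so $N$ does not depend on the choice.

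The continuity of $N$ and \eqref{concave} give $\hat e'(V)=-\frac pdV^{a-1}N(V)$, which is \eqref{derivative}. Therefore
\begin{equation}\label{k}
k=a\hat e+\frac pdV^aN,\qquad k'=\frac pdV^aN'\le0\quad\text{a.e.}
\end{equation}
Also, $k\ge0$ because $e$ is non-increasing, and $k(V_0)>0$ because $e(V_0)=0$. The remaining assertions follow from $e'(V)=-k(V)V^{-a-1}$.
\end{proof}

\section{Estimates for almost minimizers of the one-phase energy}\label{sec.3}

Fix $V_*>0$ with $e'(V_*)<0$, and then $0<\eta_0\le\min\{1,V_*/2\}$ with $e'(V_*+\eta_0)<0$. We call $v\in W^{1,p}(\R^d)$ an \emph{almost minimizer near $V_*$}, with \emph{excess} $\eta\ge0$, if $v\ge0$, $\|v\|_r=1$ and
\[
V:=|\{v>0\}|\in[V_*-\eta_0,V_*+\eta_0],\qquad\eta:=\E(v)-e(V)\le\eta_0 .
\]
We define $R$ by $|B_R|=V$. In this section the constants depend only on $d,p,r,V_*$ and $\eta_0$. By \eqref{coercive}, $\|v\|_{W^{1,p}}\le C$.

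\subsection{Estimates for one function}

We shall use the convex function
\begin{equation}\label{Psi}
\Psi(t):=t^p-pt+p-1\ge c\min\{|t-1|,|t-1|^2\},\qquad t\ge0 .
\end{equation}

\begin{lem}\label{l.distance}
Let $v$ be an almost minimizer near $V_*$. Then
\begin{equation}\label{collar}
|\{0<v\le t\}|\le C(t+\eta)\qquad\text{for all }t>0 .
\end{equation}
Moreover, there are $\ell\ge c$ and $U\in W^{1,p}(\R^d)$, with $0\le U\le\ell$ and $\{U>0\}=\{v>0\}$, having the following property. For $0<s<\ell$ define $E_s$, $\rho_s$ and $D(s)$ by
\[
E_s:=\{U>s\},\qquad|B_{\rho_s}|=|E_s|,\qquad D(s):=P(E_s)-P(B_{\rho_s})\ge0 .
\]
Then, for a constant $c_0>0$,
\begin{gather}
\max\{c_0,R-s-C\eta\}\le\rho_s\le R-s,\label{radii}\\
\int_{\{0<U<\ell\}}\Psi(|\nabla U|)\,dx+\int_0^\ell D(s)\,ds\le C\eta .\label{eikonal}
\end{gather}
\end{lem}

\begin{proof}
Let $w:=v^*$, so that $e(V)\le\E(w)\le\E(v)$, and let $\rho(t)$ be the radius of $\{w>t\}$. Let $t_0,\sigma_0\in(0,1)$ be small numbers, with $t_0^r(V_*+\eta_0)\le\frac12$. They will be fixed in Step~2, and until then the constants do not depend on them. From
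\[
1=\int v^r\,dx\le\frac12+\|v\|_p^r\,|\{v>t_0\}|^{1-r/p}
\]
we get $\bar\rho:=\rho(t_0)\ge c_0>0$.

\smallskip
\emph{Step 1 (a change of levels).} The function $w$ is absolutely continuous in $[\bar\rho,R]$. Set $w':=0$ where $w$ has no finite derivative, and define
\[
\sigma(t):=\max\{\sigma_0,|w'(\rho(t))|\},\qquad\Theta(t):=\int_0^t\frac{d\tau}{\sigma(\tau)}\qquad(0\le t\le t_0).
\]
Then $\sigma(w(\rho))=\max\{\sigma_0,|w'(\rho)|\}$ in $(\bar\rho,R)$. Indeed, either $\rho(w(\rho))=\rho$, or $w$ is constant between these two radii and $w'$ vanishes at both. Changing variables, we obtain $\Theta(t)=\int_{\rho(t)}^R\min\{1,|w'|/\sigma_0\}\,d\rho$. Thus, if
\[
\ell:=\Theta(t_0),\qquad\xi:=R-\bar\rho-\ell=\int_{\bar\rho}^R\Big(1-\frac{|w'|}{\sigma_0}\Big)^+d\rho,
\]
we have
\begin{equation}\label{shift}
R-\xi-\Theta(t)\le\rho(t)\le R-\Theta(t)\qquad(0\le t\le t_0).
\end{equation}

\smallskip
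\emph{Step 2 (the flat part is short).} We claim that $\xi\le C\eta$. Since $\Theta$ is Lipschitz and $\Theta'>0$ a.e., its inverse is absolutely continuous. Define
\[
\tilde w(\rho):=\begin{cases}w(\rho)&\text{if }\rho\le\bar\rho,\\ \Theta^{-1}(R-\xi-\rho)&\text{if }\bar\rho\le\rho\le R-\xi,\\ 0&\text{if }\rho\ge R-\xi .\end{cases}
\]
For $0<t<t_0$, the ball $\{\tilde w>t\}$ has radius $R-\xi-\Theta(t)$, which lies between $\rho(t)-\xi$ and $\rho(t)$ by \eqref{shift}. By the layer-cake formula,
\[
0\le\int(w^p-\tilde w^p)\,dx\le Ct_0^p\xi,\qquad1-Ct_0^r\xi\le\|\tilde w\|_r^p\le1 .
\]
Furthermore $|\tilde w'|=\sigma(\tilde w)$ a.e.\ in $(\bar\rho,R-\xi)$. Let $L^*:=\{0<w\le t_0\}$. The coarea formula gives
\begin{equation}\label{compress}
\begin{split}
\int_{\R^d\setminus B_{\bar\rho}}|\nabla\tilde w|^p\,dx&\le\int_0^{t_0}\sigma(t)^{p-1}P(B_{\rho(t)})\,dt\\
&=\int_{L^*}\sigma(w)^{p-1}|\nabla w|\,dx\le\int_{L^*}|\nabla w|^p\,dx+C\sigma_0^p\xi,
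\end{split}
\end{equation}
where we used $t-t^p\le(p-1)(1-t)$ with $t=|\nabla w|/\sigma_0$ on the set $\{|\nabla w|<\sigma_0\}$. Therefore
\[
\E(\tilde w)\le e(V)+\eta+C(\sigma_0^p+t_0^p)\xi .
\]
On the other hand, $|\{\tilde w>0\}|\le V-\omega_dR^{d-1}\xi$ and $e'\le-c$ in $(0,V]$. Since $\xi\le R$, inequality \eqref{homogeneous} gives
\[
\E(\tilde w)\ge(e(V)+c\xi)\|\tilde w\|_r^p\ge e(V)+c\xi-Ct_0^r\xi .
\]
We now fix $t_0$ and $\sigma_0$ so small that these two estimates imply the claim.

\smallskip
\emph{Step 3 (the function $U$).} Let $U:=\Theta(\min\{v,t_0\})$, so that $E_s=\{v>t\}$ for $s=\Theta(t)<\ell$. Estimates \eqref{collar} and \eqref{radii} follow from \eqref{shift}, Step~2 and $\Theta(t)\le t/\sigma_0$; note that \eqref{collar} is trivial for $t>t_0$. By \eqref{compress} we have $\int_0^{t_0}\sigma^{p-1}\,dt\le C$. H\"older's inequality gives $t_0^p\le\ell^{p-1}\int_0^{t_0}\sigma^{p-1}\,dt$, and so $\ell\ge c$.

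Let $L:=\{0<v\le t_0\}$. Since $\nabla U=\nabla v/\sigma(v)$ a.e.\ in $L$, the coarea formula gives
\[
\int_L\sigma(v)^p\Psi(|\nabla U|)\,dx=\int_L|\nabla v|^p\,dx-p\int_0^{t_0}\sigma^{p-1}P(\{v>t\})\,dt+(p-1)\int_L\sigma(v)^p\,dx .
\]
The analogous identity holds for $w$. By equimeasurability the last integral is the same in both, and it is finite. Subtracting, we find
\begin{multline*}
\int_L\sigma(v)^p\Psi(|\nabla U|)\,dx+p\int_0^{t_0}\sigma(t)^{p-1}D(\Theta(t))\,dt\\
=\bigg(\int_L|\nabla v|^p\,dx-\int_{L^*}|\nabla w|^p\,dx\bigg)+\int_{L^*}\sigma(w)^p\Psi\Big(\frac{|\nabla w|}{\sigma(w)}\Big)dx .
\end{multline*}
By the P\'olya--Szeg\H o inequality for $(v-t_0)^+$, the term in parentheses is at most $\E(v)-\E(w)\le\eta$. The last integral is at most $C\xi$, because $\Psi(t)\le(p-1)(1-t)$ in $[0,1]$. Since $\sigma\ge\sigma_0$ and $ds=dt/\sigma(t)$, we obtain \eqref{eikonal}.
\end{proof}

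By \eqref{eikonal}, most of the sets $E_s$ are close to balls. We show next that these balls can be taken concentric (compare with \cite{gmr}).

\begin{prop}\label{p.center}
Let $v$, $U$ and $\ell$ be as in Lemma~\ref{l.distance}. There are $y\in\R^d$ and a measurable function $q\ge0$ such that, setting
\[
A:=\{R-\ell<|x-y|<R\},\qquad h(x):=(R-|x-y|-U(x))^+,
\]
we have $|\nabla h|\le q$ a.e.\ in $A\cap\{v>0\}$ and
\begin{equation}\label{hq}
\int\min\{q,q^2\}\,dx\le C\eta,\qquad\int_Ah\,dx\le C\sqrt\eta .
\end{equation}
Moreover,
\begin{equation}\label{fraenkel}
|\{v>0\}\sd B_R(y)|\le C\sqrt\eta .
\end{equation}
\end{prop}

\begin{proof}
Let $\varrho:=c_0/2$ and $X(x):=x/\max\{|x|,\varrho\}$. This vector field is odd and Lipschitz, it satisfies $|X|\le1$, and it is the gradient of a convex function. By Proposition~\ref{p.FJ} and \eqref{radii}, for a.e.\ $s\in(0,\ell)$ there is a point $y_s$ such that
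\begin{equation}\label{level}
|E_s\sd B_{\rho_s}(y_s)|^2+\int_{\partial^*E_s}|\nu-X(x-y_s)|^2\dH\le CD(s).
\end{equation}
By \eqref{eikonal}, one of these levels, say $s_0$, satisfies $D(s_0)\le C\eta$. We take $y:=y_{s_0}$ and assume that $y=0$. Put
\[
F(s):=\int_{E_s}X\,dx,\qquad\mu_s:=\min\{|y_s|,1\}.
\]

\smallskip
\emph{Step 1 (the centers do not drift).} Let $z\ne0$. The quantity $(X(x+z)-X(x))\cdot z/|z|$ is nonnegative for all $x$, and it is at least $\min\{|z|/\varrho,1/2\}$ for $x\in B_{\varrho/2}$. Since $X$ is odd, it follows that $|\int_{B_{\rho_s}(z)}X\,dx|\ge c\min\{|z|,1\}$. Hence \eqref{level} gives
\begin{equation}\label{mu}
\mu_s\le C\big(|F(s)|+\sqrt{D(s)}\big),\qquad|F(s_0)|\le C\sqrt\eta .
\end{equation}
We have $\int_{\partial^*E_s}\nu\dH=0$, $P(E_s)\le C+D(s)$ and $|X(x)-X(x-y_s)|\le C\mu_s$. Thus, by \eqref{level} and \eqref{mu},
\[
\bigg|\int_{\partial^*E_s}X\dH\bigg|\le\int_{\partial^*E_s}|\nu-X|\dH\le C\big(\sqrt{D(s)}+D(s)+|F(s)|\big).
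\]
By \eqref{Psi} and \eqref{eikonal}, the integral of $\big||\nabla U|-1\big|$ over $\{0<U<\ell\}$ is at most $C\sqrt\eta$. Therefore, for $0<s<s'<\ell$, the coarea formula and \eqref{eikonal} give
\[
|F(s)-F(s')|\le\bigg|\int_{E_s\setminus E_{s'}}X\,|\nabla U|\,dx\bigg|+C\sqrt\eta\le C\int_s^{s'}|F(\tau)|\,d\tau+C\sqrt\eta .
\]
Gronwall's lemma, applied on both sides of $s_0$, yields $|F|\le C\sqrt\eta$ in $(0,\ell)$. Going back to \eqref{mu}, \eqref{level} and \eqref{radii}, we obtain for a.e.\ $s$
\begin{equation}\label{concentric}
|E_s\sd B_{R-s}|^2+\int_{\partial^*E_s}|\nu-X|^2\dH\le C(D(s)+\eta).
\end{equation}

\smallskip
\emph{Step 2 (proof of \eqref{hq}).} Let $q:=|\nabla U+X|$ in $\{0<U<\ell\}$ and $q:=0$ elsewhere. By \eqref{radii} we have $R-\ell\ge c_0$, so $X=x/|x|$ in $A$. Also, $U<\ell$ in $A\cap\{h>0\}$. Hence $|\nabla h|\le q$ a.e.\ in $A\cap\{v>0\}$. In $\{0<U<\ell\}$ we have
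\[
\min\{q,q^2\}\le C\Psi(|\nabla U|)+C|\nabla U|\,\Big|\frac{\nabla U}{|\nabla U|}+X\Big|^2,
\]
the last term being zero where $\nabla U=0$. Indeed, if $\frac12\le|\nabla U|\le2$ this follows from the triangle inequality, and otherwise $q\le|\nabla U|+1\le C\Psi(|\nabla U|)$. Since $\nu=-\nabla U/|\nabla U|$ on $\partial^*E_s$ for a.e.\ $s$, the first estimate in \eqref{hq} follows from the coarea formula, \eqref{concentric} and \eqref{eikonal}. For the second one,
\[
\int_Ah\,dx\le\int_0^\ell|B_{R-s}\setminus E_s|\,ds\le C\sqrt\eta .
\]
Note also that $\int q\,dx\le C\sqrt\eta$, since $q$ vanishes outside a set of measure $V$.

\smallskip
\emph{Step 3 (proof of \eqref{fraenkel}).} The two sets have the same measure, so it is enough to estimate $|B_R\cap\{U=0\}|$. Using \eqref{concentric} at a level $s<\ell/2$ with $D(s)\le C\eta$, we get $|B_{R-\ell/2}\cap\{U=0\}|\le C\sqrt\eta$.

For a.e.\ $\vartheta\in\mathbb S^{d-1}$, the function $\tau\mapsto U(\tau\vartheta)$ is absolutely continuous in $[R-\ell,R]$. Given $\rho\in(R-\ell,R-\ell/2)$, let $\rho'$ be its first zero in $[\rho,R]$, with $\rho':=R$ if there is none. Then $h(\rho'\vartheta)=R-\rho'$, and $U(\tau\vartheta)>0$ for $\rho<\tau<\rho'$. Hence
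\[
\mathcal H^1\big(\{\tau\in(R-\tfrac\ell2,R):U(\tau\vartheta)=0\}\big)\le h(\rho'\vartheta)\le h(\rho\vartheta)+\int_{R-\ell}^Rq(\tau\vartheta)\,d\tau .
\]
Averaging in $\rho$ and integrating in $\vartheta$, we find that $|(B_R\setminus B_{R-\ell/2})\cap\{U=0\}|$ is at most $C\int_A(h+q)\,dx\le C\sqrt\eta$.
\end{proof}

\subsection{Estimates for two functions with disjoint supports}

If two almost minimizers have disjoint supports, the balls given by Proposition~\ref{p.center} may still overlap. We estimate by how much, with the truncation used in \cite{zz}.

\begin{prop}\label{p.overlap}
Let $v_\pm$ be almost minimizers near $V_*^\pm$, where $e'(V_*^\pm)<0$, and assume that $v_+v_-=0$ a.e. Let $\eta$ be the sum of their excesses, and let $B_{R_\pm}(y_\pm)$ be the balls given by Proposition~\ref{p.center}. If $\eta\le c$, then
\[
\epsilon:=(R_++R_--|y_+-y_-|)^+\qquad\text{satisfies}\qquad\Phi_d(\epsilon)\le C\eta .
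\]
\end{prop}

\begin{proof}
Assume $\epsilon>0$. By \eqref{fraenkel}, the intersection of the two balls has measure at most $C\sqrt\eta$, so we may suppose $\epsilon$ as small as needed. Choose coordinates $x=(x_1,x')$ in which $y_\pm=\mp(R_\pm-\epsilon/2)\mathbf e_1$, and set
\[
\tau^2:=\tfrac18\epsilon\min\{R_+,R_-\},\qquad Q:=\{|x_1|<\epsilon/8,\ |x'|<\tau\}.
\]
For $x\in Q$ we have $|x-y_\pm|<R_\pm-\frac38\epsilon+\tau^2/R_\pm\le R_\pm-\epsilon/4$. One of the two functions vanishes on a set $Z\subset Q$ with $|Z|\ge|Q|/2$. Say it is $v_+$, and drop the subscript.

Let $\hat h:=\min\{h,\epsilon/4\}$ in the annulus $A':=\{R-\ell<|x-y|<R-\epsilon/4\}$. On $A'\cap\{v=0\}$ we have $\hat h=\epsilon/4$. Therefore $|\nabla\hat h|\le q$ a.e.\ in the whole of $A'$.

Consider the cone $\Gamma:=\{z:|z'|<-z_1,\ |z|<\ell/2\}$. If $x\in Q$ and $z\in\Gamma$, then $2z\cdot(x-y)\le-R|z|\le-|z|^2$, and so
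\[
R-\ell<|x+z-y|\le|x-y| .
\]
Thus $Q+\Gamma\subset A'$. Integrating along the segments from $x$ to the points of $x+\Gamma$, we get for a.e.\ $x\in Q$
\[
\hat h(x)\le C\int_{x+\Gamma}\hat h(z)\,dz+C\int_{x+\Gamma}\frac{q(z)}{|z-x|^{d-1}}\,dz .
\]
We average over $x\in Z$ and use \eqref{hq}, obtaining
\begin{equation}\label{kernel}
\epsilon\le C\sqrt\eta+C\int qK\,dz,\qquad K(z):=\frac1{|Q|}\int_Q\frac{\chi_\Gamma(z-x)}{|z-x|^{d-1}}\,dx .
\end{equation}

For fixed $x_1$, the last integrand is at most $|z_1-x_1|^{1-d}$ and vanishes unless $|z'-x'|<|z_1-x_1|$. Its integral in $x'$ is therefore bounded, and $K\le C\tau^{1-d}$. Moreover $K(z)\le C|z|^{1-d}$ for $|z|\ge4\tau$, and $K=0$ outside $B_R$. Hence
\[
\|K\|_\infty\le C\epsilon^{\frac{1-d}2},\qquad1+\|K\|_2^2\le C\int_0^R(\tau+\rho)^{1-d}\,d\rho\le\frac{C\epsilon^2}{\Phi_d(\epsilon)} .
\]
Splitting the integral in \eqref{kernel} over $\{q\le1\}$ and $\{q>1\}$, we deduce from \eqref{hq} that
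\[
\epsilon\le C\epsilon\sqrt{\eta/\Phi_d(\epsilon)}+C\eta\,\epsilon^{\frac{1-d}2}.
\]
So either $\Phi_d(\epsilon)\le C\eta$ or $\epsilon^{(d+1)/2}\le C\eta$. The second inequality implies the first.
\end{proof}

\section{Proof of Theorem~\ref{t.main} and Corollary~\ref{c.monotone}}\label{sec.4}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Set
\[
\theta:=\alpha^{p/r},\qquad G(V_+,V_-):=e(V_+)+\theta e(V_-).
\]
We proceed in five steps.

\smallskip
\emph{Step 1 (a convex problem in the plane).} We minimize $V_++V_-$ over the set $\{G\le0\}$, which contains $(V_0,V_0)$. By Lemma~\ref{l.profile} there is a minimizer $(W_+,W_-)$, and $W:=W_++W_-\le2V_0$. One of its coordinates is at most $V_0$, so $\nabla G\ne0$ at this point. Hence there is a multiplier $\kappa>0$ such that
\begin{equation}\label{system}
e(W_+)+\theta e(W_-)=0,\qquad e'(W_+)=\theta e'(W_-)=-\kappa .
\end{equation}
By Theorem~\ref{t.convex}, $e'$ is strictly increasing where it is negative. If $\alpha=1$ this gives $W_+=W_-=V_0$. If $\alpha<1$ it gives $W_-<W_+$, hence $W_-<V_0<W_+$. In the latter case $(V_0,V_0)$ is not a minimizer, so $W<2V_0$.

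The function $V^{-a}$ is uniformly convex on bounded intervals. Thus \eqref{tangent} and \eqref{system} imply, for $V_\pm\in(0,3V_0]$,
\begin{equation}\label{G}
G(V_+,V_-)\ge\kappa(W-V_+-V_-)+c\sum_\pm|V_\pm-W_\pm|^2 .
\end{equation}
The same argument applies to any solution of \eqref{system} in $(0,3V_0]^2$ with $\kappa>0$, and shows that it is the unique minimizer. We define $m(\alpha):=W_-/W_+$.

\smallskip
\emph{Step 2 (the inequality).} Let $\oo\in\mathcal O$ and $g\in L^\infty_\alpha$, dilated so that $\lambda_1^g(\oo)=1$, and let $u$ be a twisted eigenfunction. It changes sign, and we normalize it so that
\[
V_+:=|\{u>0\}|\ge V_-:=|\{u<0\}|,\qquad\|u^+\|_r=1 .
\]
Let $\beta:=\|u^-\|_r^r$. The constraint in \eqref{lambda} gives
\begin{equation}\label{beta}
\beta-\alpha=\int(g-\alpha)(u^+)^r\,dx+\int(1-g)(u^-)^r\,dx\ge0 .
\end{equation}
Put $v_+:=u^+$, $v_-:=\beta^{-1/r}u^-$ and $\eta_\pm:=\E(v_\pm)-e(V_\pm)\ge0$. Then
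\[
0=\E(u)=G(V_+,V_-)+\eta_++\beta^{p/r}\eta_-+(\beta^{p/r}-\theta)e(V_-).
\]
If $|\oo|\le3V_0$, we can insert \eqref{G} and obtain
\begin{multline}\label{master}
\kappa(|\oo|-V_+-V_-)+c\sum_\pm|V_\pm-W_\pm|^2+\eta_++\theta\eta_-\\
+(\beta^{p/r}-\theta)e(V_-)\le\kappa(|\oo|-W).
\end{multline}
If $|\oo|\le2V_0$, then $V_-\le V_0$ and every term on the left is nonnegative, so $|\oo|\ge W$. If $|\oo|>2V_0$, then $|\oo|>W$ trivially. By scale invariance, $|\oo|^{p/d}\lambda_1^g(\oo)\ge W^{p/d}$ for all $\oo$ and $g$.

Conversely, let $B_\pm$ be disjoint balls of measure $W_\pm$, and let $w_\pm$ be profiles for $W_\pm$, translated to $B_\pm$. The function $w_+-\alpha^{1/r}w_-$ satisfies the constraint for $g=\chi_\alpha$, and its energy is $G(W_+,W_-)=0$. Hence $\lambda_1^{\chi_\alpha}(B_+\cup B_-)\le1$. This proves \eqref{isoperimetric}, with $\lambda(\alpha)=W^{p/d}$.

\smallskip
\emph{Step 3 (rigidity).} Suppose that $|\oo|=W$ in Step~2. Then \eqref{master} gives $V_\pm=W_\pm$ and $\eta_\pm=0$. We also have $\beta=\alpha$: for $\alpha=1$ this follows from \eqref{beta}, and for $\alpha<1$ from \eqref{master}, since $e(W_-)>0$.

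By \eqref{fraenkel}, the sets $\{v_\pm>0\}$ coincide a.e.\ with balls $B_\pm$ of measure $W_\pm$, which must be disjoint. Then \eqref{beta} gives $g=\chi_\alpha$ a.e.\ in $\oo$. The open set $\oo$ coincides a.e.\ with $B_+\cup B_-$, and since $d\ge2$ it is contained in $B_+\cup B_-$.

The functions $v_\pm$ have compact support and give equality in the P\'olya--Szeg\H o inequality. Their symmetrizations are profiles, so $\nabla v_\pm^*\ne0$ a.e.\ in $\{v_\pm^*>0\}$. Under these conditions, the theorem of Brothers and Ziemer \cite[Theorem 1.1]{bz} says that $v_\pm$ are translates of $v_\pm^*$. In particular $|u|$ is locally bounded away from zero in $B_+\cup B_-$. Its quasi-continuous representative vanishes quasi-everywhere outside $\oo$, and so $(B_+\cup B_-)\setminus\oo$ has zero $p$-capacity.

Conversely, removing a set of zero $p$-capacity changes neither the measure nor the space $W_0^{1,p}$. This characterizes the equality cases, and also proves the uniqueness of $m(\alpha)$.

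\smallskip
\emph{Step 4 (the optimality condition).} From \eqref{derivative} and \eqref{system} we get
\begin{equation}\label{kappa}
\kappa W=-W_+e'(W_+)-\theta W_-e'(W_-)=\frac pd\big(N(W_+)+\theta N(W_-)\big).
\end{equation}
By Step~3, a normalized eigenfunction of the optimal configuration has the form $u=v_+-\alpha^{1/r}v_-$, where $v_\pm$ are translated profiles. The right-hand side of \eqref{kappa} is then $\frac pd\|u\|_p^p$. By Proposition~\ref{p.pohozaev} and \eqref{system}, $(p-1)|\nabla u|^p=\kappa$ on both spheres. This is \eqref{optimality} when the eigenvalue is $1$, and the general case follows by scaling.

\smallskip
\emph{Step 5 (bounds on the ratio and on the minimum).} The second equation in \eqref{system} can be written as
\[
m(\alpha)^{a+1}=\theta\,\frac{k(W_-)}{k(W_+)},\qquad\text{where }\theta^{\frac1{a+1}}=\alpha^{\frac d{d+r}} .
\]
Since $k$ is non-increasing, $m(\alpha)\ge\alpha^{d/(d+r)}$. For the upper bound, let $N_0:=N(V_0)$. We use \eqref{k}, inequality \eqref{concave} at the point $V_0$, and the monotonicity of $V^bN(V)$ to get
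\[
k(W_-)\le V_0^bN_0\Big(a\big(V_0^{p/d}-W_-^{p/d}\big)+\frac pdW_-^{p/d}\Big)\le aV_0^aN_0 .
\]
By \eqref{kappa} and $W\le2W_+$,
\[
k(W_+)=\kappa W_+^{a+1}\ge\frac p{2d}W_+^aN(W_+)\ge\frac p{2d}V_0^aN_0 .
\]
Hence $m(\alpha)^{a+1}\le2ad\theta/p$, which is the upper bound for $m(\alpha)$ in \eqref{bounds}.

The lower bound for $\lambda(\alpha)$ follows from $W=(1+m(\alpha))W_+\ge(1+m(\alpha))V_0$. Finally, the convexity of $e$, \eqref{system} and \eqref{derivative} give
\[
\kappa(W_+-V_0)\le-e(W_+)=\theta e(W_-)\le\kappa W_-/a .
\]
Thus $W\le V_0+(1+1/a)W_-$. Since $W_-\le2V_0m(\alpha)$, the upper bound for $\lambda(\alpha)$ follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.monotone}]
Let $\alpha_n\to\alpha\in(0,1]$. By \eqref{bounds}, the corresponding pairs $(W_+,W_-)$ stay in a compact subset of $[V_0,2V_0]\times(0,V_0]$. Every limit point solves \eqref{system} with $\kappa>0$, so it is the minimizer associated with $\alpha$. Hence $m$ and $\lambda$ are continuous. If $\alpha<\alpha'$, the optimal configuration for $\alpha'$ is admissible for $\alpha$ and is not an equality case, so $\lambda(\alpha)<\lambda(\alpha')$.

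Next, $\psi:=\hat e/k$ is strictly decreasing on the interval $\{k>0\}$. Indeed, $\hat e$ is strictly decreasing and vanishes at $V_0$. For $V\ge V_0$ the claim follows from the monotonicity of $k$, and for $V<V_0$ from the identity $1/\psi=a+\frac pdV^aN/\hat e$. Since $e(V)=-Ve'(V)\psi(V)$, system \eqref{system} gives
\[
\psi(W_+)+m(\alpha)\,\psi\big(m(\alpha)W_+\big)=0 .
\]
So the value $m(\alpha)$ determines $W_+$, then $W_-$, and then $\theta=e'(W_+)/e'(W_-)$. Thus $m$ is injective. Being continuous, with $m(1)=1$ and $m\le1$, it is strictly increasing. The ranges are given by \eqref{bounds} and by $\lambda(1)=(2V_0)^{p/d}$.
\end{proof}

\section{Proof of Theorem~\ref{t.stability} and Corollary~\ref{c.HKS}}\label{sec.5}

\begin{proof}[Proof of Theorem~\ref{t.stability}]
We keep the notation of Section~\ref{sec.4}, and the constants now depend on $d,p,r,\alpha$. The estimates are proved in the first three steps, and their optimality in the last three.

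The left-hand sides of \eqref{stab.disjoint}--\eqref{stab.g} are bounded, so we may assume that the deficit is small. After a dilation $\lambda_1^g(\oo)=1$, and then $\delta:=|\oo|-W\le C\D_\alpha(\oo,g)$ is small too. If $\alpha=1$, then $\beta=1$. If $\alpha<1$, then $V_-\le(W+\delta)/2\le V_0-c$, so that $e(V_-)\ge c$. In both cases \eqref{master} gives
\begin{equation}\label{small}
(|\oo|-V_+-V_-)+\sum_\pm|V_\pm-W_\pm|^2+\eta_++\eta_-+(\beta-\alpha)\le C\delta .
\end{equation}
In particular $v_\pm$ are almost minimizers near $W_\pm$. We set $\oo_+:=\{u>0\}$ and $\oo_-:=\oo\setminus\oo_+$.

\smallskip
\emph{Step 1 (the two parts are close to balls).} Let $B_{R_\pm}(y_\pm)$ be the balls of measure $V_\pm$ given by Proposition~\ref{p.center}, and let $B_\pm$ be the balls adapted to $\oo$ with the same centers. By \eqref{small}, their radii differ from $R_\pm$ by at most $C\sqrt\delta$. Hence \eqref{stab.balls} follows from \eqref{fraenkel} and \eqref{small}.

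\smallskip
\emph{Step 2 (separation of the balls).} Let $\epsilon$ be as in Proposition~\ref{p.overlap}, so that $\Phi_d(\epsilon)\le C\delta$. A translation of $B_-$ of length at most $\epsilon+C\sqrt\delta$ makes it disjoint from $B_+$. Thus $\A_\alpha(\oo)\le C(\epsilon+\sqrt\delta)$. The function $\Phi_d$ is increasing, $\Phi_d(2t)\le C\Phi_d(t)$, and $\Phi_d(t)\le t^2$ for $t\le1$. Therefore
\[
\Phi_d(\A_\alpha(\oo))\le C\big(\Phi_d(\epsilon)+\Phi_d(\sqrt\delta)\big)\le C\delta,
\]
which is \eqref{stab.disjoint}.

\smallskip
\emph{Step 3 (the function $g$).} By \eqref{beta}, \eqref{collar} and \eqref{small}, for every $t>0$,
\[
\int_\oo|g-\alpha\chi_{\oo_+}-\chi_{\oo_-}|\,dx\le|\oo\cap\{|u|\le t\}|+\frac{\beta-\alpha}{t^r}\le C\Big(t+\delta+\frac\delta{t^r}\Big).
\]
Letting $t\to\delta^{1/(r+1)}$, we obtain \eqref{stab.g}.

\smallskip
\emph{Step 4 (deformations of the optimal configuration).} From now on $B_\pm$ are disjoint balls of measure $W_\pm$ and radius $R_\pm$, and $w_\pm$ are profiles translated to them. Let $Y=(Y_+,Y_-)$ be a pair of vector fields on $\R^d$ with small Lipschitz constants. Put $T_\pm(x):=x+Y_\pm(x)$, $\tilde w_\pm:=w_\pm\circ T_\pm^{-1}$ and
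\[
u_Y:=\frac{\tilde w_+}{\|\tilde w_+\|_r}-\alpha^{\frac1r}\frac{\tilde w_-}{\|\tilde w_-\|_r},\qquad
J(Y):=\big(|T_+(B_+)|+|T_-(B_-)|\big)^{\frac pd}\frac{\|\nabla u_Y\|_p^p}{\|u_Y\|_p^p}.
\]
If the sets $T_\pm(B_\pm)$ meet, we first translate one of them away from the other. Let $\oo_Y$ be their union, and let $g_Y$ equal $\alpha$ on the first set and $1$ elsewhere. Then $u_Y$ is admissible in \eqref{lambda}, so
\[
0\le\D_\alpha(\oo_Y,g_Y)\le J(Y)-\lambda(\alpha),\qquad J(0)=\lambda(\alpha).
\]
We claim that
\begin{equation}\label{second}
J(Y)-\lambda(\alpha)\le C[Y]^2,\qquad[Y]^2:=\sum_\pm\int_{B_\pm}\big(1+w_\pm^p+|\nabla w_\pm|^p\big)|\nabla Y_\pm|^2\,dx .
\end{equation}
Indeed, $J(Y)$ is a smooth function of the eight positive numbers
\[
|T_\pm(B_\pm)|,\qquad\|\tilde w_\pm\|_r^r,\qquad\|\tilde w_\pm\|_p^p,\qquad\|\nabla\tilde w_\pm\|_p^p .
\]
Write each of them as an integral over $B_\pm$, and expand the integrand with respect to $\nabla Y_\pm$. Each number is then the sum of its value at $Y=0$, a term linear in $Y$ of size $O([Y])$, and a remainder $O([Y]^2)$. Hence $J(Y)=\lambda(\alpha)+J_1(Y)+O([Y]^2)$ with $J_1$ linear. Since $J(tY)\ge\lambda(\alpha)$ for $|t|\le1$, we have $J_1=0$, and \eqref{second} follows.

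\smallskip
\emph{Step 5 (optimality of $\Phi_d$).} We use nearly tangent balls, as in \cite{bp,zz}. Let $B_\pm$ have centers $\mp R_\pm\mathbf e_1$, so that they touch at the origin. For small $\epsilon>0$ let $\tau:=\sqrt{2R_+\epsilon}$ and
\[
\zeta(x):=\begin{cases}\min\{1,(2-|x|/\tau)^+\}&\text{if }d\ge3,\\ \min\{1,(2\log|x|/\log\tau-1)^+\}&\text{if }d=2 .\end{cases}
\]
Then $\zeta=1$ in $B_\tau$, $\zeta=0$ outside $B_{\sqrt\tau}$, $|\nabla\zeta|\le C/\tau$ and $\epsilon^2\int|\nabla\zeta|^2\,dx\le C\Phi_d(\epsilon)$. We take $Y_\pm:=\pm\epsilon(1-\zeta)\mathbf e_1$ and write $\oo_\epsilon,g_\epsilon$ for $\oo_Y,g_Y$.

A point of $B_\pm$ with $|x|\ge\tau$ satisfies $\mp x_1>|x|^2/(2R_\pm)\ge\epsilon$, and the other points of $B_\pm$ do not move. So $T_\pm(B_\pm)\subset\{\mp x_1>0\}$, and these two sets are disjoint. By Proposition~\ref{p.pohozaev}, $w_\pm$ and $\nabla w_\pm$ are bounded near the origin. Thus \eqref{second} gives
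\begin{equation}\label{upper}
\D_\alpha(\oo_\epsilon,g_\epsilon)\le J(Y)-\lambda(\alpha)\le C\Phi_d(\epsilon).
\end{equation}

It remains to check that $\A_\alpha(\oo_\epsilon)\ge c\epsilon$. Let $\hat B_\pm:=B_\pm\pm\epsilon\mathbf e_1$, with centers $\hat y_\pm$. On each line parallel to $\mathbf e_1$, the sets $T_\pm(B_\pm)$ and $\hat B_\pm$ differ by a length at most $2\epsilon$, and they coincide if the line misses $B_{\sqrt\tau}$. Hence $|\oo_\epsilon|=W+o(\epsilon)$, and balls adapted to $\oo_\epsilon$ have radii $R_\pm+o(\epsilon)$.

Let $B'_\pm$ be disjoint adapted balls, with centers $y'_\pm$. We may assume that $|\oo_\epsilon\sd(B'_+\cup B'_-)|\le\epsilon$. Then $|y'_\pm-\hat y_\pm|=o(1)$, after relabeling the balls if $\alpha=1$. In the half-space $\{\mp x_1>R_\pm\}$, the set $\oo_\epsilon$ coincides with $\hat B_\pm$, and $B_+'\cup B_-'$ coincides with $B'_\pm$. Both centers are within $o(1)$ of the boundary of this half-space, and so
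\[
|\oo_\epsilon\sd(B'_+\cup B'_-)|\ge c\sum_\pm|y'_\pm-\hat y_\pm|-o(\epsilon).
\]
Now $|\hat y_+-\hat y_-|=R_++R_--2\epsilon$, whereas $|y'_+-y'_-|\ge R_++R_--o(\epsilon)$. The sum is therefore at least $2\epsilon-o(\epsilon)$, and $\A_\alpha(\oo_\epsilon)\ge c\epsilon$. Together with \eqref{upper} and \eqref{stab.disjoint}, this shows that both $\D_\alpha(\oo_\epsilon,g_\epsilon)$ and $\Phi_d(\A_\alpha(\oo_\epsilon))$ are comparable to $\Phi_d(\epsilon)$.

\smallskip
\emph{Step 6 (optimality of the exponents $2$ and $r+1$).} Take $B_\pm$ at a positive distance from each other. Deform $B_+$ by an affine map into the concentric ellipsoid with semiaxes $(1+\epsilon)R_+$, $(1+\epsilon)^{-1}R_+$, $R_+,\dots,R_+$, and leave $B_-$ unchanged. By \eqref{second}, the deficit is at most $C\epsilon^2$. The ellipsoid differs from every ball by a set of measure at least $c\epsilon$. A pair of balls close to the deformed set has one ball near each component, so it also differs from that set by at least $c\epsilon$. Hence the exponent in \eqref{stab.balls} is optimal.

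Finally, let $\alpha<1$ and $\oo=B_+\cup B_-$. Let $g:=(1+\alpha)/2$ on the set $S$ of points of $B_+$ within distance $\epsilon$ of $\partial B_+$, and $g:=\chi_\alpha$ elsewhere. For any partition, the integral in \eqref{stab.g} is at least $c\epsilon$. Since $w_+\le C\epsilon$ in $S$, the number $\gamma:=\int gw_+^r\,dx$ equals $\alpha+O(\epsilon^{r+1})$. Testing \eqref{lambda} with $w_+-\gamma^{1/r}w_-$, we get $\D_\alpha(\oo,g)\le C\epsilon^{r+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.HKS}]
Take $r=\alpha=1$, so that $g\equiv1$, $m(1)=1$ and $\lambda(1)=2^{p/d}\Lambda$. The inequality follows from \eqref{interlace} and \eqref{stab.disjoint}.

For the optimality, use the same profile on both balls in Step~5 above. Then $\tilde w_+$ and $\tilde w_-$ are mirror images with disjoint positivity sets, so all their non-trivial linear combinations have the same Rayleigh quotient. After normalization, these combinations form an admissible loop for $\lambda_2(\oo_\epsilon)$. By \eqref{upper},
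\[
|\oo_\epsilon|^{\frac pd}\lambda_2(\oo_\epsilon)-2^{\frac pd}\Lambda\le J(Y)-\lambda(1)\le C\Phi_d(\A_1(\oo_\epsilon)).\qedhere
\]
\end{proof}

\appendix

\section{Auxiliary results}

\subsection{A Pohozaev identity for profiles}

\begin{prop}\label{p.pohozaev}
Let $e'(V)<0$ and let $v$ be a profile for $V$. Then $\{v>0\}$ is the ball $B_R$ of measure $V$, and
\[
\lim_{\rho\to R^-}(p-1)|v'(\rho)|^p=-e'(V).
\]
\end{prop}

\begin{proof}
The first assertion follows from \eqref{virial} and \eqref{derivative}. For $0<\rho<R$ let
\[
\Pi(\rho):=\omega_d\rho^d\Big((p-1)|v'|^p+v^p+\frac pre(V)v^r\Big).
\]
A computation based on \eqref{ode} gives
\[
\Pi'(\rho)=d\omega_d\rho^{d-1}\Big(\Big(\frac pd-1\Big)|v'|^p+v^p+\frac pre(V)v^r\Big).
\]
Both $\Pi'$ and $\Pi/\rho$ are integrable in $(0,R)$. Hence $\Pi$ has limits at the two endpoints, and $\Pi(0^+)=0$. Since $\|\nabla v\|_p^p=e(V)+N(V)$, integration gives
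\[
\Pi(R^-)=a\,e(V)+\frac pdN(V)=-Ve'(V).
\]
The conclusion follows because $v(R)=0$.
\end{proof}

\subsection{A form of the strong isoperimetric inequality}

Fusco and Julin \cite[Theorem 1.1]{fj} proved that there is a constant $C_d$ with the following property. For every set $E\subset\R^d$ of finite perimeter with $|E|=|B_\rho|$, there is a point $y$ such that
\begin{equation}\label{FJ}
\frac{|E\sd B_\rho(y)|^2}{\rho^{d+1}}+\int_{\partial^*E}\Big|\nu-\frac{x-y}{|x-y|}\Big|^2\dH\le C_d\big(P(E)-P(B_\rho)\big).
\end{equation}
In Section~\ref{sec.3} we need a Lipschitz vector field in place of the singular one.

\begin{prop}\label{p.FJ}
Let $0<\varrho\le\rho/2$ and $X(x):=x/\max\{|x|,\varrho\}$. Then \eqref{FJ} remains true, with the constant $5C_d$, if $(x-y)/|x-y|$ is replaced by $X(x-y)$.
\end{prop}

\begin{proof}
Assume $y=0$, and let $2\gamma$ be the integral in \eqref{FJ}. By the divergence theorem, the isoperimetric inequality and $|E|=|B_\rho|$,
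\[
\gamma=P(E)-\int_E\frac{d-1}{|x|}\,dx\ge(d-1)\int_{E\sd B_\rho}\Big|\frac1{|x|}-\frac1\rho\Big|\,dx\ge\frac{d-1}{2\varrho}|B_\varrho\setminus E| .
\]
The function $f:=(d-1)/|x|-\operatorname{div}X$ vanishes outside $B_\varrho$, has zero integral, and satisfies $f\ge-d/\varrho$. Since $|X|\le1$, we conclude that
\[
\frac12\int_{\partial^*E}|\nu-X|^2\dH\le P(E)-\int_E\operatorname{div}X\,dx=\gamma-\int_{B_\varrho\setminus E}f\,dx\le5\gamma .\qedhere
\]
\end{proof}

\end{document}
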